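\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\ct}{ct}

\title{On the Irrationality of an Erd\H{o}s Series over Smooth Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set of at least two primes, and let $a_1<a_2<\cdots$ be the positive integers all of whose prime factors lie in $P$. In 1973 Erd\H{o}s asked whether $\sum_{n\ge 1}1/\mathrm{lcm}(a_1,\ldots,a_n)$ is irrational. For two primes the question reduces to known results on Hecke--Mahler series. We prove that the sum is irrational for every $P$, and we give an irrationality measure. The main step is an exact local recurrence, with a bounded number of terms, for the number of lattice points in an irrational simplex.
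\end{abstract}

\section{Introduction}

Given a finite set of primes $P=\{p_1,\ldots,p_r\}$, a positive integer is \emph{$P$-smooth} if it has no prime factor outside $P$. Write $1=a_1<a_2<\cdots$ for the $P$-smooth numbers and put
\[
S_P=\sum_{n=1}^{\infty}\frac{1}{\mathrm{lcm}(a_1,\ldots,a_n)} .
\]
For example, $S_{\{2,3,5\}}=1+\frac12+\frac16+\frac1{12}+\frac1{60}+\frac1{60}+\frac1{120}+\cdots$. For $r=1$ the series is geometric and its sum is rational.

In a letter dated 1 January 1973, Erd\H{o}s asked whether $S_P$ is irrational when $r\ge2$~\cite{Erdos74}. The question was repeated in~\cite{ErdosGraham,Erdos88} and is Problem~269 in Bloom's collection~\cite{Bloom}. Erd\H{o}s remarked that he could prove irrationality if repeated summands are counted only once, and also if $P$ is infinite. The difficulty therefore lies in the multiplicities. The denominator changes only when $a_n$ is a prime power, so each multiplicity is the number of smooth numbers between two consecutive powers of primes in $P$. This is a count of lattice points between two irrational hyperplanes in $\R^r$. It is unbounded, and its fluctuations depend on Diophantine properties of $\log p_1,\ldots,\log p_r$ that are poorly understood.

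For $P=\{p,q\}$ and $\theta=\log q/\log p$ the series factors as
\[
S_{\{p,q\}}=\Big(\sum_{m\ge0}p^{-m}q^{-\lfloor m/\theta\rfloor}\Big)\Big(\sum_{m\ge0}q^{-m}p^{-\lfloor m\theta\rfloor}\Big).
\]
Both factors are affine functions of a single value of a Hecke--Mahler series. Such values were studied by Mahler~\cite{Mahler} and shown to be transcendental by Loxton and van der Poorten~\cite{LvdP}; see also Bugeaud and Laurent~\cite{BL}. It follows that $S_{\{p,q\}}$ is transcendental. We recall this observation from the online discussion of~\cite{Bloom} and do not claim it. The factorisation does not extend to $r\ge3$, and to our knowledge no set of three or more primes had been settled.

\textbf{Main contributions.} We answer the question in full. \textbf{For every finite set $P$ of at least two primes, $S_P$ is irrational.} Moreover, there is a constant $C=C(P)$ such that $|S_P-a/B|\ge\exp(-(\log B)^C)$ for all integers $a$ and $B\ge3$.

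We make three comments on the scope of this result.
\begin{enumerate}
\item It is unconditional. The only deep input is Baker's theorem. In particular we do not need the linear independence of $1/\log p_1,\ldots,1/\log p_r$ over $\mathbb{Q}$.
\item It is a special case of Theorem~\ref{thm:main}, which concerns a multidimensional analogue of the Hecke--Mahler series. That theorem also covers $\sum_n\mathrm{lcm}(a_1,\ldots,a_n)^{-s}$ for every integer $s\ge1$.
\item We do not prove transcendence for $r\ge3$.
\end{enumerate}

The proof has two halves. First we construct a product of boundedly many difference operators that annihilates the lattice-point counts \emph{exactly} on a long window. The steps of these operators are near-periods of a rotation of a torus. We obtain them from the cone decompositions of Brion~\cite{Brion} and Barvinok~\cite{Barvinok}, by induction on the dimension of the cones. Second, we show that the same operator does not annihilate the tails of the series. The reason is that the main term of a tail has a corner wherever powers of two different primes cross. Together the two halves yield small non-zero integer linear forms in $1$ and $S_P$.

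The closest earlier method is that of Luca, Ouaknine and Worrell~\cite{LOW}. They prove the transcendence of $\sum_n f(\lfloor n\theta+\alpha\rfloor)\beta^{-n}$, for non-constant integer polynomials $f$ and algebraic $|\beta|>1$, by taking iterated differences along a denominator of a convergent of $\theta$. We borrow the idea of differencing along near-periods. Their setting has a single frequency, whereas our counts involve a number of frequencies that grows with the scale. The use of tails is the classical approach to Cantor series (see~\cite{ErdosStraus}). For the use of Barvinok's decomposition to express parametric lattice-point counts through integer parts, see~\cite{VW,KV}.

\section{Mathematical background}

We fix $r\ge2$ and a vector $\lambda=(\lambda_1,\ldots,\lambda_r)$ of positive reals. We write $\N=\{0,1,\ldots\}$, $|x|$ for the maximum norm, and $\be_1,\ldots,\be_r$ for the standard basis of $\R^r$. A \emph{signed sum} is a sum with coefficients $\pm1$, in which repetitions are allowed.

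\subsection{Number-theoretic bounds}

We assume throughout that $\lambda$ is \emph{Diophantine}: there is $A\ge1$ such that
\begin{equation}\label{eq:dio}
|\lambda\cdot x|\ge(2|x|)^{-A}\qquad\text{for all non-zero }x\in\Z^r .
\end{equation}
By Baker's theorem on linear forms in logarithms (see~\cite{BW}), this holds when the $\lambda_i$ are the logarithms of distinct primes.

The \emph{spread} of $\bb=(b_1,\ldots,b_r)$ is $\sigma(\bb)=\max_i b_i\lambda_i-\min_i b_i\lambda_i$. This is a seminorm. An integer vector of small spread describes a near-coincidence of multiples of $\lambda_1,\ldots,\lambda_r$. Since $r\ge2$, condition~\eqref{eq:dio} gives
\begin{equation}\label{eq:spread}
\sigma(\bb)\ge(2|\bb|)^{-A}\qquad\text{for all non-zero }\bb\in\Z^r .
\end{equation}
The next lemma is a bound in the other direction. (The same pairing of the pigeonhole principle with Baker's theorem controls return times of a rotation in~\cite[Lemma~2]{KOW}.)

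\begin{lemma}\label{lem:period}
For every sufficiently large $Y$ there is $\bb\in\Z_{>0}^r$ with $|\bb|\le Y$ and $\sigma(\bb)\le Y^{-1/r}$.
\end{lemma}
\begin{proof}
Let $Q=\lceil2|\lambda|Y^{1/r}\rceil$. By Dirichlet's theorem there are integers $b_i$ with $1\le b_1\le Q^{r-1}$ and $|b_1\lambda_1/\lambda_i-b_i|\le1/Q$ for all $i$. Then $\sigma(\bb)\le2|\lambda|/Q$ and $|\bb|=O(Y^{1-1/r})$. All $b_i$ are positive once $Q$ is large.
\end{proof}

Our central object is the counting function
\[
N(t)=\#\{v\in\N^r:\lambda\cdot v\le t\}.
\]
Estimates of the following kind go back to Hardy and Littlewood~\cite{HL} and Spencer~\cite{Spencer}. We include a proof in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
Let $\kappa=1/(A+1)$. There is a real polynomial $V$ of degree $r$, with positive leading coefficient, such that $N(t)=V(t)+O((1+t)^{r-1-\kappa})$ for $t\ge0$.
\end{lemma}

\subsection{Cones and their generating functions}

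By a \emph{cone} of dimension $d\in\{0,\ldots,r\}$ we mean a set $K=\R_{\ge0}u_1+\cdots+\R_{\ge0}u_d$, given together with linearly independent generators $u_1,\ldots,u_d\in\Z^r$. The \emph{index} of $K$ is the index of $\Z u_1+\cdots+\Z u_d$ in $\Z^r\cap\mathrm{span}\,K$. A \emph{face} of $K$ is a cone generated by a subset of the $u_i$. Its index is at most that of $K$, because its quotient group embeds in the quotient group of $K$.

Let $\Pi_K=[0,1)u_1+\cdots+[0,1)u_d$. For $x\in\R^r$ define
\[
g(x+K;z)=\frac{\sum_{v\in(x+\Pi_K)\cap\Z^r}e^{z\,\lambda\cdot v}}{\prod_{i=1}^d(1-e^{z\,\lambda\cdot u_i})}.
\]
As $\lambda\cdot u_i\neq0$, this is a meromorphic function of $z$, with a pole of order at most $r$ at $z=0$. We write $\ct(x+K)$ for the constant term of its Laurent expansion at $0$. It vanishes if $x+K$ contains no lattice point. We need three standard facts; see~\cite{BHS} for an exposition.
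\begin{enumerate}
\item[(G1)] For $w\in\Z^r$ we have $g(x+w+K;z)=e^{z\,\lambda\cdot w}g(x+K;z)$.
\item[(G2)] If a linear combination of the indicator functions of finitely many sets $x_i+K_i$ vanishes on $\Z^r$, then the same combination of the functions $g(x_i+K_i;z)$ vanishes.
\item[(G3)] (Brion~\cite{Brion}.) Let $\mathcal S\subset\R^r$ be a simplex with rational vertices $v_0,\ldots,v_r$, and let $K_i$ be the cone spanned by the edge directions at $v_i$. Then $\#(m\mathcal S\cap\Z^r)=\sum_{i=0}^r\ct(mv_i+K_i)$ for every integer $m\ge1$.
\end{enumerate}
To see (G2), take the corresponding identity between formal sums of monomials $\xi^v$, multiply it by all the binomials $1-\xi^u$ given by the generators of the $K_i$, and substitute $e^{z\,\lambda\cdot v}$ for $\xi^v$ in the resulting identity of Laurent polynomials.

Barvinok's algorithm~\cite{Barvinok} decomposes a cone into cones of index $1$. We stop it early, so that the number of pieces stays bounded. The proof is recalled in Appendix~\ref{app:barvinok}.

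\begin{lemma}\label{lem:barvinok}
For all $C,\eta>0$ there is $M=M(r,C,\eta)$ with the following property. Let $T\ge2$, and let $K$ be a cone of dimension $d$ and index at most $T^C$. Then the indicator function of $K$ is a signed sum of at most $M$ indicator functions of cones of dimension at most $d$ and index at most $T^C$, where the cones of dimension $d$ have index at most $T^\eta$.
\end{lemma}

\section{The Irrationality Problem}

Fix integers $q_1,\ldots,q_r\ge2$ and consider the series
\[
H=\sum_{v\in\N^r}\ \prod_{i=1}^r q_i^{-\lfloor\lambda\cdot v/\lambda_i\rfloor}.
\]
It converges, since $N(t)$ grows polynomially. We shall prove the following.

\begin{theorem}\label{thm:main}
If $r\ge2$ and $\lambda$ is Diophantine, then $H$ is irrational. Moreover, there is $C>0$ such that $|H-a/B|\ge\exp(-(\log B)^C)$ for all integers $a$ and $B\ge3$.
\end{theorem}

To recover the problem of Erd\H{o}s, take $\lambda_i=\log p_i$ and $q_i=p_i$. The numbers $\log a_n$ are exactly the values $\lambda\cdot v$ with $v\in\N^r$, and
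\[
\mathrm{lcm}(a_1,\ldots,a_n)=\prod_{i=1}^r p_i^{\lfloor\log a_n/\log p_i\rfloor}.
\]
Hence $H=S_P$. Taking $q_i=p_i^s$ gives the series with exponent $s$.

From now on $T$ is a large real parameter. Implied constants, bounded quantities and the meaning of ``large'' may depend on $\lambda$, on the $q_i$, and on the constants fixed in each statement. They never depend on $T$ or on objects that vary with $T$.

\section{A local recurrence for lattice-point counts}

Given vectors $\bn_1,\ldots,\bn_m$ and $I\subseteq\{1,\ldots,m\}$, write $\bn_I=\sum_{s\in I}\bn_s$, and write $n_{I,j}$ for the $j$th coordinate of $\bn_I$. This section is devoted to the following result.

\begin{theorem}\label{thm:local}
For every $\varepsilon\in(0,\frac12)$ there are $c\in(0,\varepsilon)$ and $M$ such that the following holds for all large $T$. Let $\mathcal B$ be a set of at most three vectors of $\Z^r$ with coordinates in $[T^{1/2},2T]$. Then there are an integer $1\le\ell\le T^\varepsilon$ and vectors $\bn_1,\ldots,\bn_m\in\Z_{>0}^r$, with $m\le M$, $|\bn_s|\le T^\varepsilon$ and $\sigma(\bn_s)\le T^{-c}$, such that
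\[
\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{|I|}\,N\big((\ell b_j-n_{I,j}-k)\lambda_j\big)=0
\]
for all $\bb\in\mathcal B$, all $j\in\{1,\ldots,r\}$ and all integers $1\le k\le T^c$.
\end{theorem}

The freedom to dilate by $\ell$ is central to the proof. It lets us treat the counts as functions of the pair $(\ell,k)$, in which all the geometric data are linear and homogeneous.

\subsection{Preliminary analysis}\label{sec:prelim}

A \emph{term} consists of a \emph{type} $j\in\{1,\ldots,r\}$ and data $(x,y,K)$, where $x,y\in\R^r$ and $K$ is a cone. It defines the function
\[
F(\ell,k)=\ct(\ell x+ky+K)
\]
of two positive integers $\ell,k$. The dimension and index of the term are those of $K$. We put no restriction on the sizes of $x$ and $y$. A vector $\bn\in\Z_{>0}^r$ acts on terms of type $j$, and on their signed sums, by
\[
(\Delta_{\bn}F)(\ell,k)=F(\ell,k+n_j)-F(\ell,k).
\]
These operators commute.

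\begin{lemma}\label{lem:terms}
There is a constant $C$ such that the following holds for large $T$. For every $j$ and every positive integer $b$ there are $r+1$ terms of type $j$ and index at most $T^C$ whose sum equals $N((\ell b-k)\lambda_j)$ whenever $1\le\ell b-k\le T^2$.
\end{lemma}
\begin{proof}
Let $\tilde\lambda_i=\lfloor T^{4A+4}\lambda_i\rfloor$. If $x\in\Z^r$ and $0<|x|\le T^3$, then $|T^{4A+4}\lambda\cdot x|\ge T^4$ by~\eqref{eq:dio}, while $T^{4A+4}\lambda\cdot x$ differs from $\tilde\lambda\cdot x$ by at most $rT^3$. So $\lambda\cdot x$ and $\tilde\lambda\cdot x$ have the same sign.

Let $1\le m\le T^2$. Any $v\in\N^r$ with $\lambda\cdot v\le m\lambda_j$ or $\tilde\lambda\cdot v\le m\tilde\lambda_j$ satisfies $|v-m\be_j|\le T^3$, so the two inequalities are equivalent. Hence $N(m\lambda_j)=\#(m\mathcal S\cap\Z^r)$, where $\mathcal S=\{x\in\R_{\ge0}^r:\tilde\lambda\cdot x\le\tilde\lambda_j\}$.

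The cone of $\mathcal S$ at the vertex $0$ has index $1$. The cone at the vertex $(\tilde\lambda_j/\tilde\lambda_i)\be_i$ is generated by $-\be_i$ and the vectors $\tilde\lambda_i\be_l-\tilde\lambda_l\be_i$ with $l\ne i$, and has index $\tilde\lambda_i^{\,r-1}\le T^{r(4A+5)}$. Now apply (G3) with $m=\ell b-k$. A vertex $v$ with cone $K$ contributes the term with data $(bv,-v,K)$.
\end{proof}

\subsection{On lattice points in thin slabs}

When the apex of a cone is moved slightly, the cone gains or loses the lattice points of a thin slab. We show that, for small $\ell$ and $k$, these points are counted by a term of lower dimension.

\begin{lemma}\label{lem:slab}
Let $K$ be a cone of index $D$, let $u$ be one of its generators, and let $K'$ be the face generated by the others. Let $x,y\in\R^r$, $\delta\in\R$ and $R\ge1$, and suppose that $6R^3D|\delta|<1$. Then there are $x',y'\in\R^r$, an interval $J\subseteq\R$ and a sign such that, for all integers $1\le\ell,k\le R$,
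\[
\ct\big(\ell(x+\delta u)+ky+K\big)-\ct(\ell x+ky+K)=\pm\,\mathbf 1_J(k/\ell)\,\ct(\ell x'+ky'+K').
\]
The interval $J$ may be empty or unbounded.
\end{lemma}
\begin{proof}
The case $\delta=0$ is trivial. Exchanging the roles of $x$ and $x+\delta u$ if necessary, assume that $\delta>0$. The set $\ell x+ky+K$ is the disjoint union of $\ell(x+\delta u)+ky+K$ and the slab
\[
\Sigma_{\ell,k}=\ell x+ky+K'+[0,\ell\delta)\,u .
\]
The linear form on $\mathrm{span}\,K$ that sends $u$ to $D$ and vanishes on $K'$ takes integer values on $\Z^r\cap\mathrm{span}\,K$. That lattice is a direct summand of $\Z^r$, so the form extends to a linear form $\varphi$ on $\R^r$ with $\varphi(\Z^r)\subseteq\Z$.

Consider all integer triples $(\ell,k,\varphi(v))$ with $1\le\ell,k\le R$ and $v\in\Sigma_{\ell,k}\cap\Z^r$. Each satisfies
\begin{equation}\label{eq:triple}
0\le\varphi(v)-\ell\varphi(x)-k\varphi(y)<DR\delta .
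\end{equation}
Take three such triples as the rows of a matrix. A column operation replaces the third column by the quantities in~\eqref{eq:triple}, so the determinant has absolute value at most $6R^3D\delta<1$. Being an integer, it is zero. The triples therefore span a space of dimension at most $2$.

Suppose next that two triples $(\ell,k,n)$ and $(\ell',k',n')$ satisfy $k/\ell=k'/\ell'$. By~\eqref{eq:triple} we have $|\ell'n-\ell n'|<R^2D\delta<1$, so the two triples are proportional. Thus the span of the triples projects injectively onto the first two coordinates. Consequently there are reals $\alpha,\beta$ such that $\varphi(v)=\alpha\ell+\beta k$ for every triple.

Define the linear form $\theta(\ell,k)=\big(\alpha\ell+\beta k-\varphi(\ell x+ky)\big)/D$. We have shown that every lattice point of $\Sigma_{\ell,k}$ lies in
\[
\ell x+ky+\theta(\ell,k)\,u+K' ,
\]
a set of the form $\ell x'+ky'+K'$ with $x',y'$ independent of $\ell,k$. If $0\le\theta(\ell,k)<\ell\delta$, this set is contained in the slab, and so has the same lattice points as the slab. Otherwise it is disjoint from the slab, and the slab has no lattice points. The condition $0\le\theta(\ell,k)<\ell\delta$ says that $k/\ell$ lies in a fixed interval. The lemma now follows from (G2).
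\end{proof}

\subsection{Lowering the dimension of a family of terms}

\begin{lemma}\label{lem:round}
Let $0\le d\le r$, let $M,C>0$ and let $\varepsilon\in(0,1)$. There are $M'$ and $\gamma\in(0,\varepsilon)$ such that the following holds for large $T$. Let $\mathcal F$ be a family of at most $M$ terms of dimension at most $d$ and index at most $T^C$. Then there are an integer $1\le\ell_0\le T^\varepsilon$ and vectors $\bn_1,\ldots,\bn_m\in\Z_{>0}^r$, with $m\le M'$, $|\bn_s|\le T^\varepsilon$ and $\sigma(\bn_s)\le T^{-2\gamma}$, such that for each $F\in\mathcal F$ the function
\[
(\ell,k)\longmapsto(\Delta_{\ell\bn_1}\cdots\Delta_{\ell\bn_m}F)(\ell_0\ell,k)
\]
agrees, for $1\le\ell,k\le T^\gamma$, with a signed sum of at most $M'$ terms. These terms have the type of $F$, dimension less than $d$, and index at most $T^C$. (For $d=0$ the sum is empty.)
\end{lemma}
\begin{proof}
Put $\eta=\varepsilon/(10r)$, $R=T^{\eta/4}$ and $Q=\lceil T^{3\eta}\rceil$. By Lemma~\ref{lem:barvinok} and (G2), at the cost of replacing $M$ by a larger constant, we may assume that every term of dimension $d$ in $\mathcal F$ has index at most $T^\eta$.

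\emph{Choosing the steps.} Call a term of dimension $d$ with data $(x,y,K)$ \emph{periodic} if $hy\in\Z^r+\mathrm{span}\,K$ for some integer $1\le h\le T^\eta$. Consider such a term, of type $j$, and write $hy=w_0+\sum_{s=1}^dy_su_s$, where $w_0\in\Z^r$ and the $u_s$ are the generators of $K$. By Dirichlet's theorem there is an integer $1\le t\le Q^{2r}$ such that all the numbers $ty_s$ and $th\lambda_j/\lambda_i$ are within $1/Q$ of integers. Let $n_i$ be the integer nearest to $th\lambda_j/\lambda_i$, so that $n_j=th$. For large $T$ we obtain a vector $\bn\in\Z_{>0}^r$ with
\begin{equation}\label{eq:step}
|\bn|\le T^{7r\eta},\qquad\sigma(\bn)\le T^{-2\eta},\qquad n_jy=w+\sum_{s=1}^d\delta_su_s ,
\end{equation}
where $w\in\Z^r$ and $|\delta_s|\le1/Q$.

Let $\hat\bn_1,\ldots,\hat\bn_m$ be the list containing $r+1$ copies of this vector for each periodic term of $\mathcal F$. The length $m$ is bounded. Put $\mathcal D_\ell=\Delta_{\ell\hat\bn_1}\cdots\Delta_{\ell\hat\bn_m}$. If $F$ has type $j$ and data $(x,y,K)$, then $(\ell,k)\mapsto(\Delta_{\ell\bn}F)(\ell,k)$ is the difference of the terms with data $(x+n_jy,y,K)$ and $(x,y,K)$. So the factors of $\mathcal D_\ell$ alter only $x$.

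\emph{The effect of $\mathcal D_\ell$.} We describe $(\mathcal D_\ell F)(\ell,k)$ on the square $1\le\ell,k\le R$, for each $F\in\mathcal F$.
\begin{enumerate}
\item If $F$ has dimension less than $d$, we obtain a signed sum of boundedly many terms with the same cone.

\item Suppose that $F$ has dimension $d$ and is not periodic. We obtain a signed sum of boundedly many terms with the same $y$ and $K$. Let one of them, with data $(x,y,K)$, be non-zero at points $(\ell,k)$ and $(\ell',k')$ of the square. Then $\ell x+ky$ and $\ell'x+k'y$ both lie in the group $\Z^r+\mathrm{span}\,K$, and hence so does $(\ell k'-\ell'k)y$. Since $|\ell k'-\ell'k|\le R^2\le T^\eta$, we must have $\ell k'=\ell'k$. Thus each of these terms vanishes on the square except for at most one value of the ratio $k/\ell$.

\item Suppose that $F$ is periodic, with vector $\bn$ as in~\eqref{eq:step}. First apply all factors of $\mathcal D_\ell$ other than the $r+1$ factors $\Delta_{\ell\bn}$ that belong to $F$. This gives boundedly many terms with the same $y$ and $K$. Applied to such a term, with data $(x,y,K)$, the operator $\Delta_{\ell\bn}^{r+1}$ gives
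\[
\sum_{i=0}^{r+1}(-1)^{r+1-i}\binom{r+1}{i}\ct\Big(\ell\Big(x+iw+\sum_{s=1}^di\delta_su_s\Big)+ky+K\Big).
\]
We have $6R^3T^\eta(r+1)/Q<1$ for large $T$. So Lemma~\ref{lem:slab} lets us delete the vectors $i\delta_su_s$ one at a time. Each deletion costs a term of dimension $d-1$, multiplied by a factor $\pm\mathbf 1_J(k/\ell)$. By (G1), what remains is the constant term of
\[
(e^{z\ell\,\lambda\cdot w}-1)^{r+1}\,g(\ell x+ky+K;z).
\]
This constant term is zero, because $g$ has a pole of order at most $r$.
\end{enumerate}

\emph{Choosing the dilation.} Let $\Omega$ be the set consisting of the exceptional ratios from case~2 and the finite endpoints of the intervals $J$ from case~3. Its size is bounded by a constant $M_1$. Put $\gamma=\eta/(16(M_1+1))$ and $Y=\lfloor T^\gamma\rfloor+1$. The open intervals $(Y^{-2i-1},Y^{-2i+1})$, for $0\le i\le M_1$, are pairwise disjoint, so one of them does not meet $\Omega$. Fix such an $i$, and put $\ell_0=Y^{2i}$ and $\bn_s=\ell_0\hat\bn_s$.

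Let $1\le\ell,k\le T^\gamma$. Then $\ell_0\ell\le Y^{2M_1+1}\le R$, so $(\ell_0\ell,k)$ lies in the square. Moreover $k/(\ell_0\ell)$ lies in the chosen interval. Hence the terms from case~2 vanish at $(\ell_0\ell,k)$, and each factor $\mathbf 1_J(k/(\ell_0\ell))$ is independent of $\ell$ and $k$. Substituting $\ell_0\ell$ for $\ell$ in a term merely multiplies its vector $x$ by $\ell_0$. Since $\mathcal D_{\ell_0\ell}=\Delta_{\ell\bn_1}\cdots\Delta_{\ell\bn_m}$, we have the required signed sums. Finally, $\ell_0\le R$ and~\eqref{eq:step} give $|\bn_s|\le T^\varepsilon$ and $\sigma(\bn_s)\le T^{-\eta}\le T^{-2\gamma}$.
\end{proof}

\subsection{Iterating the construction}

\begin{lemma}\label{lem:kill}
Let $0\le d\le r$, let $M,C>0$ and let $\varepsilon\in(0,1)$. There are $M''$ and $c\in(0,\varepsilon)$ such that the following holds for large $T$. Let $\mathcal F$ be a family of at most $M$ terms of dimension at most $d$ and index at most $T^C$. Then there are an integer $1\le\ell\le T^\varepsilon$ and vectors $\bn_1,\ldots,\bn_m\in\Z_{>0}^r$, with $m\le M''$, $|\bn_s|\le T^\varepsilon$ and $\sigma(\bn_s)\le T^{-c}$, such that
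\[
(\Delta_{\bn_1}\cdots\Delta_{\bn_m}F)(\ell,k)=0\qquad\text{for all }F\in\mathcal F\text{ and }1\le k\le T^c .
\]
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ the claim is Lemma~\ref{lem:round}, evaluated at $\ell=1$.

Let $d>0$. Apply Lemma~\ref{lem:round} with $\varepsilon/2$ in place of $\varepsilon$. This gives $\gamma$, $\ell_0$, vectors $\bn_s$, and a family $\mathcal F'$ of boundedly many terms of dimension less than $d$. Apply the induction hypothesis to $\mathcal F'$ with $\gamma/2$ in place of $\varepsilon$. This gives $c<\gamma/2$, an integer $\ell'\le T^{\gamma/2}$, and vectors $\bn'_1,\ldots,\bn'_{m'}$.

For $1\le k\le T^c$, the operator $\Delta_{\bn'_1}\cdots\Delta_{\bn'_{m'}}$ at $(\ell',k)$ uses only second arguments in the range $[1,(m'+1)T^{\gamma/2}]\subseteq[1,T^\gamma]$. The identities of Lemma~\ref{lem:round} hold in this range. So we may take $\ell=\ell_0\ell'$, together with all the vectors $\ell'\bn_s$ and $\bn'_s$. The required bounds follow from $\ell\le T^{\varepsilon/2+\gamma/2}$, $|\ell'\bn_s|\le T^{\varepsilon/2+\gamma/2}$ and $\sigma(\ell'\bn_s)\le T^{-3\gamma/2}$.
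\end{proof}

To prove Theorem~\ref{thm:local}, apply Lemma~\ref{lem:kill} to the at most $3r(r+1)$ terms that Lemma~\ref{lem:terms} provides for the integers $b_j$, where $\bb\in\mathcal B$ and $1\le j\le r$. Since $\varepsilon<\frac12$, all the integers $\ell b_j-n_{I,j}-k$ lie in $[1,T^2]$ for large $T$, as Lemma~\ref{lem:terms} requires.

\section{The tails of the series}

It is convenient to write the tails of $H$ as expectations. Let $G_1,\ldots,G_r$ be independent $\N$-valued random variables with $\Pr(G_i\ge n)=q_i^{-n}$. For $\bb\in\Z_{>0}^r$ put
\[
\tau(\bb)=\min_ib_i\lambda_i,\qquad Z_\bb=\min_i(b_i+G_i)\lambda_i,\qquad X(\bb)=\E\,N(Z_\bb),\qquad\Phi(\bb)=\E\,Z_\bb .
\]
Since $0\le Z_\bb-\tau(\bb)\le\max_iG_i\lambda_i$, each moment of $Z_\bb-\tau(\bb)$ is bounded uniformly in $\bb$. Expanding $V$ about $\Phi(\bb)$ gives $\E\,V(Z_\bb)=V(\Phi(\bb))+O(\tau(\bb)^{r-2})$. Hence, by Lemma~\ref{lem:count},
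\begin{equation}\label{eq:tail}
X(\bb)=V(\Phi(\bb))+O\big(\tau(\bb)^{r-1-\kappa}\big).
\end{equation}

\subsection{Arithmetic of the tails}

Let $\mathbf 1=(1,\ldots,1)$. For $t\ge0$ we have $\Pr(Z_{\mathbf 1}>t)=\prod_iq_i^{-\lfloor t/\lambda_i\rfloor}$. Also, $Z_{\mathbf 1}$ is always equal to $\lambda\cdot v$ for exactly one $v\in\N^r$. Therefore
\[
X(\mathbf 1)=1+\sum_{v\in\N^r}\Pr(Z_{\mathbf 1}>\lambda\cdot v)=1+H .
\]
Suppose that $b_j\lambda_j=\tau(\bb)$. With probability $1-1/q_j$ we have $G_j=0$, and then $Z_\bb=b_j\lambda_j$. Conditionally on $G_j\ge1$, the variable $Z_\bb$ is distributed as $Z_{\bb+\be_j}$. This gives
\begin{equation}\label{eq:rec}
X(\bb+\be_j)=q_jX(\bb)-(q_j-1)N(b_j\lambda_j).
\end{equation}

For $t>0$ define $\bb(t)=(\lceil t/\lambda_1\rceil,\ldots,\lceil t/\lambda_r\rceil)$. This vector equals $\mathbf 1$ for small $t$. By~\eqref{eq:dio}, no positive real is an integer multiple of two different $\lambda_i$. So $\bb(t)$ increases by $\be_j$ when $t$ passes a multiple of $\lambda_j$, and at that multiple $b_j(t)\lambda_j=t=\tau(\bb(t))$. By~\eqref{eq:rec} and induction,
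\begin{equation}\label{eq:integral}
X(\bb(t))\in\Big(\prod_{i=1}^rq_i^{\,b_i(t)-1}\Big)H+\Z\qquad\text{for all }t>0 .
\end{equation}

List the positive integer multiples of $\lambda_1,\ldots,\lambda_r$ in increasing order as $k_1\lambda_{j_1}<k_2\lambda_{j_2}<\cdots$, and note that $1\le k_n\le n$. Put $L_0=1$ and $L_n=q_{j_1}\cdots q_{j_n}$. The next lemma runs~\eqref{eq:rec} backwards from a vector of small spread. Its point is that the coefficients do not depend on that vector.

\begin{lemma}\label{lem:back}
Let $W\ge1$ be an integer. Suppose that $\bb\in\Z^r$ has all coordinates greater than $W$ and that $\sigma(\bb)<(2W)^{-A}$. Then, for some $t$ with $0<t<|\lambda||\bb|$,
\[
X(\bb)=L_W\,X(\bb(t))-\sum_{n=1}^WL_{n-1}(q_{j_n}-1)\,N\big((b_{j_n}-k_n)\lambda_{j_n}\big).
\]
\end{lemma}
\begin{proof}
Put $\bb^{(n)}=\bb-\be_{j_1}-\cdots-\be_{j_n}$ and $t_n=(b_{j_n}-k_n)\lambda_{j_n}>0$. We claim that $\bb^{(n)}=\bb(t_n)$ for $1\le n\le W$. The $j_n$th coordinates of both vectors equal $b_{j_n}-k_n$. For $i\ne j_n$, the $i$th coordinate of $\bb^{(n)}$ is $b_i-k$, where $k$ is the integer with $0\le k<n$ and
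\[
k\lambda_i<k_n\lambda_{j_n}<(k+1)\lambda_i .
\]
By~\eqref{eq:dio}, both inequalities hold with a margin of at least $(2W)^{-A}>\sigma(\bb)$. Hence $(b_i-k-1)\lambda_i<t_n<(b_i-k)\lambda_i$, which proves the claim.

Now~\eqref{eq:rec} gives $X(\bb^{(n-1)})=q_{j_n}X(\bb^{(n)})-(q_{j_n}-1)N(t_n)$. Combine these equations for $n=1,\ldots,W$, and take $t=t_W$.
\end{proof}

\subsection{A combination of tails that does not vanish}\label{sec:comb}

Fix the constants
\[
\mu=\frac{\kappa}{10rA},\qquad\varepsilon=\frac{\mu}{10rA},
\]
and let $c\in(0,\varepsilon)$ and $M$ be given by Theorem~\ref{thm:local} for this $\varepsilon$.

Let $Y$ be large. Choose $\bff$ by Lemma~\ref{lem:period} with parameter $Y$, and set $T=|\bff|$. By~\eqref{eq:spread},
\begin{equation}\label{eq:f}
\tfrac12Y^{1/(rA)}\le T\le Y,\qquad\sigma(\bff)\le T^{-1/r}.
\end{equation}
Choose $\bh$ by Lemma~\ref{lem:period} with parameter $T^\mu$. Again by~\eqref{eq:spread},
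\begin{equation}\label{eq:h}
|\bh|\le T^\mu,\qquad(2T^\mu)^{-A}\le\sigma(\bh)\le T^{-\mu/r}.
\end{equation}
All coordinates of $\bff$ are of order $T$, since its spread is small. We can thus apply Theorem~\ref{thm:local} to $\mathcal B=\{\bff-\bh,\bff,\bff+\bh\}$, obtaining $\ell$ and $\bn_1,\ldots,\bn_m$. For $I\subseteq\{1,\ldots,m\}$ and $\nu\in\{-1,0,1\}$ define
\[
\bb_{I,\nu}=\ell(\bff+\nu\bh)-\bn_I .
\]
All coordinates of these vectors are of order $\ell T$. Since $\mu/r=10A\varepsilon$, we have
\begin{equation}\label{eq:small}
\sigma\big(\ell(\bff+\nu\bh)\big)\le2T^{-9A\varepsilon},\qquad\sigma(\bb_{I,\nu})=O(T^{-c}).
\end{equation}
Finally, put
\[
\Xi=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{|I|}\big(X(\bb_{I,1})-2X(\bb_{I,0})+X(\bb_{I,-1})\big).
\]

\begin{lemma}\label{lem:nonzero}
For large $Y$ we have $1\le|\Xi|\le T^{2r}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tail}, each $X(\bb_{I,\nu})$ is $O(T^{(1+\varepsilon)r})$. This gives the upper bound.

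For the lower bound, put $\Gamma_I=\Phi(\bb_{I,1})-2\Phi(\bb_{I,0})+\Phi(\bb_{I,-1})$. The differences $Z_{\bb_{I,\pm1}}-Z_{\bb_{I,0}}$ are at most $|\lambda|T^{\mu+\varepsilon}$ in absolute value, and so are their expectations. We have $2(\mu+\varepsilon)<1-\kappa$. So~\eqref{eq:tail} and Taylor's formula give
\begin{equation}\label{eq:Xi}
\Xi=\sum_I(-1)^{|I|}\,V'(\Phi(\bb_{I,0}))\,\Gamma_I+O\big((\ell T)^{r-1-\kappa}\big).
\end{equation}
Each $V'(\Phi(\bb_{I,0}))$ is positive and of order $(\ell T)^{r-1}$. The number $\Gamma_I$ is the expectation of
\[
Z_{\bb_{I,1}}-2Z_{\bb_{I,0}}+Z_{\bb_{I,-1}} .
\]
We estimate this random variable in two cases.
\begin{enumerate}
\item Let $I=\emptyset$. The variable is never positive, since a minimum of affine functions is concave. On the event $G_1=\cdots=G_r=0$, which has probability at least $2^{-r}$, we have
\begin{align*}
Z_{\bb_{\emptyset,1}}&\le\ell\max_if_i\lambda_i+\ell\min_ih_i\lambda_i,\\
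Z_{\bb_{\emptyset,-1}}&\le\ell\max_if_i\lambda_i-\ell\max_ih_i\lambda_i,\\
Z_{\bb_{\emptyset,0}}&=\ell\min_if_i\lambda_i .
\end{align*}
So on this event the variable is at most $-\ell(\sigma(\bh)-2\sigma(\bff))$. Since $A\mu=\kappa/(10r)<1/r$, it follows from~\eqref{eq:f} and~\eqref{eq:h} that $\Gamma_\emptyset\le-c_1T^{-\kappa/(10r)}$ for a constant $c_1>0$.

\item Let $I\ne\emptyset$. Then $\bn_I$ is non-zero and $\sigma(\bn_I)\le MT^{-c}$. By~\eqref{eq:spread}, $|\bn_I|$ is at least a constant multiple of $T^{c/A}$. The coordinates of $\bn_I$ are comparable to each other, so they all exceed $(\log T)^2$.

Suppose that $G_i\le(\log T)^2$ for all $i$. Then the integers $G_i-n_{I,i}$ are non-zero and at most $MT^\varepsilon$ in absolute value. By~\eqref{eq:dio}, the $r$ numbers $(G_i-n_{I,i})\lambda_i$ are at mutual distance at least $(2MT^\varepsilon)^{-A}$. By~\eqref{eq:small}, adding the numbers $\ell(f_i+\nu h_i)\lambda_i$ to them does not change their order. The minimum defining $Z_{\bb_{I,\nu}}$ is therefore attained at the same index $i$ for all three values of $\nu$, and our variable is zero.

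The complementary event has probability at most $r2^{-(\log T)^2}$, and on it the variable is $O(T^{\mu+\varepsilon})$. Hence $\Gamma_I=O(1/T)$.
\end{enumerate}
Substituting into~\eqref{eq:Xi}, we obtain a constant $c_2>0$ such that
\[
\Xi\le-(\ell T)^{r-1}\big(c_2T^{-\kappa/(10r)}-O(T^{-\kappa})\big).
\]
The right-hand side is at most $-1$ for large $T$.
\end{proof}

\section{Irrationality and its measure}

We now prove Theorem~\ref{thm:main}, keeping the notation of Section~\ref{sec:comb}. Put $\omega=c/(2A)$ and $W=\lfloor T^\omega\rfloor$. By~\eqref{eq:small}, every vector $\bb_{I,\nu}$ satisfies the hypotheses of Lemma~\ref{lem:back} when $Y$ is large.

Substitute the formula of Lemma~\ref{lem:back} into the definition of $\Xi$. Fix $\nu$ and $n\le W$. The corresponding values of $N$ contribute a multiple of
\[
\sum_I(-1)^{|I|}\,N\Big(\big(\ell(f_{j_n}+\nu h_{j_n})-n_{I,j_n}-k_n\big)\lambda_{j_n}\Big).
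\]
This sum is zero by Theorem~\ref{thm:local}, because $1\le k_n\le W\le T^c$. Hence $\Xi/L_W$ is a signed sum of boundedly many numbers $X(\bb(t))$ with $t=O(T^{1+\varepsilon})$. By~\eqref{eq:integral},
\[
\Xi/L_W=UH+U'\qquad\text{for some integers }U,U'\text{ with }|U|\le e^{T^2}.
\]
For large $T$ we have $2^W\le L_W\le e^T$. Lemma~\ref{lem:nonzero} therefore yields
\begin{equation}\label{eq:form}
e^{-T}\le|UH+U'|\le T^{2r}\,2^{-W}.
\end{equation}
As $Y\to\infty$ we have $T\to\infty$ by~\eqref{eq:f}, and the upper bound in~\eqref{eq:form} tends to zero. If $H$ were rational with denominator $B$, the non-zero number $UH+U'$ would have absolute value at least $1/B$. Thus $H$ is irrational.

For the measure, let $B$ be large and take $Y=\big(2(\log B)^{2/\omega}\big)^{rA}$. By~\eqref{eq:f} we have $W\ge\lfloor(\log B)^2\rfloor$ and $T\le Y$, so the upper bound in~\eqref{eq:form} is at most $1/(2B)$. For any integer $a$,
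\[
U\Big(H-\frac aB\Big)=(UH+U')-\frac{Ua+U'B}{B}.
\]
The last fraction is either zero or at least $1/B$ in absolute value. In both cases the right-hand side has absolute value at least $|UH+U'|\ge e^{-T}$. Hence $|H-a/B|\ge e^{-T-T^2}\ge e^{-2Y^2}$, which has the required form. Since $H$ is irrational, the finitely many remaining values $B\ge3$ are covered by enlarging $C$. \qed

\section{Conclusion}

We have shown that the series $S_P$ is irrational for every finite set $P$ of two or more primes. The argument does not estimate the fluctuations of the lattice-point counts precisely. It cancels them exactly, on the window that precedes a near-coincidence of prime powers, by means of Theorem~\ref{thm:local}.

The transcendence of $S_P$ for $r\ge3$ remains open. The linear forms in~\eqref{eq:form} have size $\exp(-T^{\omega+o(1)})$ for a small $\omega>0$, while the logarithms of their coefficients can be of order $T$ or more. An application of the Subspace Theorem in the manner of~\cite{LOW} would need a window of length comparable to the logarithmic height. It would also be interesting to know whether the numbers $S_P$, for different sets $P$ with $|P|\ge2$, are linearly independent over $\mathbb Q$.

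\appendix

\section{Counting lattice points in a simplex}\label{app:count}

We prove Lemma~\ref{lem:count}. For $2\le d\le r$, let $N_d$ be the counting function defined by $\lambda_1,\ldots,\lambda_d$. We show by induction on $d$ that $N_d(t)=V_d(t)+O((1+t)^{d-1-\kappa})$, where $V_d$ is a polynomial of degree $d$ with positive leading coefficient.

We use the following remark. Let $F$ be a polynomial with positive leading coefficient and let $\rho>0$. Choose a polynomial $\tilde F$ with $\tilde F(t)-\tilde F(t-\rho)=F(t)$. It has degree $\deg F+1$ and positive leading coefficient, and telescoping gives
\begin{equation}\label{eq:tele}
\sum_{0\le m\le t/\rho}F(t-m\rho)=\tilde F(t)+O(1)\qquad(t\ge0).
\end{equation}

For $d=2$, let $\psi(x)=x-\lfloor x\rfloor-\frac12$, $\alpha=\lambda_2/\lambda_1$ and $n=\lfloor t/\lambda_2\rfloor+1$. Then
\[
N_2(t)=\sum_{m=0}^{n-1}\Big(\frac{t-m\lambda_2}{\lambda_1}+\frac12\Big)-\sum_{m=0}^{n-1}\psi\Big(\frac t{\lambda_1}-m\alpha\Big).
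\]
The first sum is handled by~\eqref{eq:tele}. By~\eqref{eq:dio}, the distance $\|h\alpha\|$ from $h\alpha$ to the nearest integer is at least a constant multiple of $h^{-A}$. The Erd\H{o}s--Tur\'an and Koksma inequalities~\cite[Chapter~2]{KN} bound the second sum, for any integer $h_0\ge1$, by
\[
O\Big(\frac n{h_0}+\sum_{h=1}^{h_0}\frac1{h\|h\alpha\|}\Big)=O\Big(\frac n{h_0}+h_0^A\Big).
\]
The choice $h_0=\lceil n^\kappa\rceil$ gives $O(n^{1-\kappa})$.

For the inductive step we have $N_{d+1}(t)=\sum_{0\le m\le t/\lambda_{d+1}}N_d(t-m\lambda_{d+1})$. Apply~\eqref{eq:tele} to $V_d$. The error terms add up to $O((1+t)^{d-\kappa})$. \qed

\section{The truncated decomposition of a cone}\label{app:barvinok}

We prove Lemma~\ref{lem:barvinok}, following~\cite{Barvinok}. Let $K$ have generators $u_1,\ldots,u_d$ and index $D>1$. By Minkowski's theorem, applied in $\mathrm{span}\,K$, there is a non-zero vector $u_0=\sum_{i=1}^d\alpha_iu_i\in\Z^r$ with $|\alpha_i|\le D^{-1/d}$ for all $i$. Replacing $u_0$ by $-u_0$ if necessary, assume that some $\alpha_i$ is positive. Put $\alpha_0=-1$, so that $\sum_{i=0}^d\alpha_iu_i=0$. Let $I_+$ and $I_-$ be the sets of indices $i$ with $\alpha_i>0$ and $\alpha_i<0$, respectively.

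For a non-empty subset $J$ of $I_+$ or of $I_-$, let $K_J$ be the cone generated by the $u_i$ with $i\notin J$. These generators are linearly independent. We claim that
\begin{equation}\label{eq:circuit}
\sum_{\emptyset\ne J\subseteq I_+}(-1)^{|J|}\mathbf 1_{K_J}=\sum_{\emptyset\ne J\subseteq I_-}(-1)^{|J|}\mathbf 1_{K_J}.
\end{equation}
Both sides vanish outside $\sum_{i=0}^d\R_{\ge0}u_i$. For a point $x$ of that set, the representations of $x$ with non-negative coefficients form a closed segment in the direction $(\alpha_0,\ldots,\alpha_d)$. Exactly one of them, an endpoint, has a zero coefficient with index in $I_+$. Let $J_x\subseteq I_+$ be the set of all such indices for this representation. For non-empty $J\subseteq I_+$ we have $x\in K_J$ if and only if $J\subseteq J_x$. So the left-hand side of~\eqref{eq:circuit} equals $-1$ at $x$. The same argument applies to the right-hand side.

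Since $K=K_{\{0\}}$, identity~\eqref{eq:circuit} expresses $\mathbf 1_K$ as a signed sum of at most $2^{d+1}$ indicator functions of other cones. Those of dimension $d$ are the cones $K_{\{i\}}$ with $i\ge1$ and $\alpha_i\neq0$, and these have index $|\alpha_i|D\le D^{1-1/d}$. The others are faces of these cones, and so have index at most $D$. Repeat the procedure on the cones of dimension $d$. After $n$ rounds their indices are at most $T^{C(1-1/r)^n}$. This is at most $T^\eta$ for some $n$ that depends only on $r$, $C$ and $\eta$. \qed

\begin{thebibliography}{99}

\bibitem{BW} A.~Baker and G.~W\"ustholz. Logarithmic forms and group varieties. \emph{J. Reine Angew. Math.}, 442:19--62, 1993.

\bibitem{Barvinok} A.~I. Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.}, 19(4):769--779, 1994.

\bibitem{BHS} M.~Beck, C.~Haase, and F.~Sottile. Theorems of Brion, Lawrence, and Varchenko on rational generating functions for cones. arXiv:math/0506466, 2005.

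\bibitem{Bloom} T.~F. Bloom. Erd\H{o}s Problem \#269. \texttt{https://www.erdosproblems.com/269}.

\bibitem{Brion} M.~Brion. Points entiers dans les poly\`edres convexes. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 21(4):653--663, 1988.

\bibitem{BL} Y.~Bugeaud and M.~Laurent. Transcendence and continued fraction expansion of values of Hecke--Mahler series. \emph{Acta Arith.}, 209:59--90, 2023.

\bibitem{Erdos74} P.~Erd\H{o}s. Letter to the editor. \emph{Fibonacci Quart.}, 12(4):335, 1974.

\bibitem{Erdos88} P.~Erd\H{o}s. On the irrationality of certain series: problems and results. In \emph{New Advances in Transcendence Theory}, pages 102--109. Cambridge University Press, 1988.

\bibitem{ErdosGraham} P.~Erd\H{o}s and R.~L. Graham. \emph{Old and New Problems and Results in Combinatorial Number Theory}. Monographies de L'Enseignement Math\'ematique 28, 1980.

\bibitem{ErdosStraus} P.~Erd\H{o}s and E.~G. Straus. On the irrationality of certain series. \emph{Pacific J. Math.}, 55(1):85--92, 1974.

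\bibitem{HL} G.~H. Hardy and J.~E. Littlewood. Some problems of Diophantine approximation: the lattice-points of a right-angled triangle. \emph{Proc. London Math. Soc. (2)}, 20:15--36, 1922.

\bibitem{KOW} T.~Karimov, J.~Ouaknine, and J.~Worrell. On LTL model checking for low-dimensional discrete linear dynamical systems. In \emph{MFCS 2020}, volume 170 of \emph{LIPIcs}, 2020.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege. Computing parametric rational generating functions with a primal Barvinok algorithm. arXiv:0705.3651, 2007.

\bibitem{KN} L.~Kuipers and H.~Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.

\bibitem{LvdP} J.~H. Loxton and A.~J. van der Poorten. Arithmetic properties of certain functions in several variables III. \emph{Bull. Austral. Math. Soc.}, 16(1):15--47, 1977.

\bibitem{LOW} F.~Luca, J.~Ouaknine, and J.~Worrell. Transcendence of Hecke--Mahler series. arXiv:2412.07908, 2024.

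\bibitem{Mahler} K.~Mahler. Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen. \emph{Math. Ann.}, 101:342--366, 1929.

\bibitem{Spencer} D.~C. Spencer. The lattice points of tetrahedra. \emph{J. Math. Phys. Mass. Inst. Tech.}, 21:189--197, 1942.

\bibitem{VW} S.~Verdoolaege and K.~Woods. Counting with rational generating functions. arXiv:math/0504059, 2005.

\end{thebibliography}

\end{document}
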